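\documentclass[twoside,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\PSp}{\mathrm{PSp}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\GU}{\mathrm{GU}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\PO}{\mathrm{P}\Omega}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\F}{\mathbb{F}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\begin{document}
\title[Primitive right conjugacy closed loops]{On right conjugacy closed loops
with primitive right multiplication group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The finite right conjugacy closed loops whose right multiplication group is
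primitive and not of twisted wreath type are classified up to isomorphism, with
finitely many possible exceptions. They are the groups of prime order and a
family of simple loops built from the non-abelian simple groups.
\end{abstract}

\maketitle

\section{Introduction}\label{1}

A \textit{loop} is a set~$\mathcal{L}$ with a binary operation~$*$ which has an
identity element~$1$ and for which all left and right multiplications are
bijective. Our loops are finite. Write~$T$ for the set of right multiplications
$x\mapsto x*y$. The permutation group $G:=\langle T\rangle$ is the \textit{right
multiplication group} of~$\mathcal{L}$. If~$H$ is the stabiliser of~$1$, then
$(G,H,T)$ is the \textit{envelope} of~$\mathcal{L}$ in the sense of~\cite{Asch}.
The loop is \textit{right conjugacy closed}, or an RCC loop, if~$T$ is a normal
subset of~$G$. The study of RCC loops is thus the study of subgroups having a
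transversal which contains~$1$ and is invariant under conjugation.

Call~$\mathcal{L}$ \textit{primitive} if~$G$ acts primitively, that is, if~$H$
is a maximal subgroup of~$G$. Primitive loops are simple. The RCC loops of prime
order are groups by a theorem of Dr\'apal~\cite{Drapal}. Artic and Hiss
\cite[Theorem~3.1]{AH} proved that no RCC loop whose order is a product of two
distinct primes is primitive, and based their classification of the RCC loops of
order~$2p$ on this fact. Here we consider primitive RCC loops of arbitrary order.

Non-associative ones do exist. For a group~$N$ and a normal subset
$B\subseteq N\setminus\{1\}$, let~$N_B$ be the set~$N$ with the operation
\begin{equation}\label{Loop}
x*y:=\begin{cases} xy & \text{if } y\notin B,\\ yx & \text{if } y\in B.\end{cases}
\end{equation}
This is an RCC loop. If~$S$ is non-abelian simple and
$\emptyset\neq B\neq S\setminus\{1\}$, then~$S_B$ is primitive, with
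$G\cong S\times S$. Our main result (Theorem~\ref{MainResult}) is a converse.
\textit{With finitely many exceptions, a primitive RCC loop is a group of prime
order or one of the loops~$S_B$, unless~$G$ is of twisted wreath type.} The last
possibility forces $|\mathcal{L}|=|S|^k$ with~$S$ non-abelian simple and
$k\geq6$. The primitive RCC loops of all other large orders are therefore
determined.

Two points remain open. We have not been able to exclude the twisted wreath type,
and we do not give an explicit bound for the exceptions, in all of which~$G$
would be almost simple. We know no example of either kind.

Section~\ref{2} collects elementary properties of invariant transversals. In
Sections~\ref{3} and~\ref{4} we exclude the large almost simple groups. The
argument of~\cite{AH} starts from a list of the primitive groups of the given
degree and compares class lengths with that degree. This gives little when~$H$ is
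small, and we proceed differently. For a group of Lie type, a congruence modulo
Zsigmondy primes forces~$T$ to contain a nearly regular element of a certain
maximal torus. Its commutators must avoid~$H$, so that~$H$ is small and meets
only large conjugacy classes. Deligne--Lusztig theory then puts a regular element
into~$T$, which is impossible. Section~\ref{5} treats the affine, product and
diagonal types and contains the main result, which depends on the classification
of the finite simple groups. In Section~\ref{6} we solve the isomorphism problem
for the loops~$S_B$. We also obtain a simple RCC loop from every perfect group,
which explains why we aim at the primitive loops and not at all simple ones.

Let us mention some related work. Non-associative simple RCC loops were
constructed by Nagy~\cite{Nagy} and Greer~\cite{Greer}, and the latter points out
that a classification is lacking. Johnson, Kinyon, Nagy and Vojt\v{e}chovsk\'y
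\cite{JKNV} searched the primitive groups of degree less than~$504$ for simple
right automorphic loops, a class containing the simple RCC loops. They found $5$,
$11$ and~$17$ loops of orders $60$, $168$ and~$360$. These are exactly the
numbers of primitive loops~$S_B$ of these orders, so their computation already
produced the smallest members of our family. We have not found
formula~(\ref{Loop}) in the literature. Stein~\cite{Stein} proved that a single
conjugacy class which is a transversal generates a soluble group. Further results
on invariant transversals are in \cite{Ort,Hiss}, and tilings of symmetric and
alternating groups by conjugacy classes are studied in~\cite{SXZ}. From other
parts of group theory we borrow Gow's use of the Steinberg character~\cite{Gow},
the choice of tori by Zsigmondy primes as in~\cite{GM}, and the gluing of cycles
familiar from the theory of branched coverings~\cite{EKS}.

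Groups act on the right, and $[t,g]=t^{-1}t^g$. A \textit{Zsigmondy prime} for
$q^e-1$ is a prime modulo which~$q$ has order~$e$, and $\Phi_e^*(q)$ is the part
of $q^e-1$ made up of such primes. A superscript~$\pm$, as in $\PSL^\pm(d,q)$
or~$E_6^\pm(q)$, covers the untwisted and the twisted form.

\section{Invariant transversals}\label{2}

From now on $(G,H,T)$ is the envelope of an RCC loop of order $n>1$. Thus~$T$ is
a sharply transitive normal subset of~$G$ containing~$1$. Part~(b) below is
essentially in \cite[Section~4]{JKNV}, and~(d) is the starting point
of~\cite{AH}.

\begin{lem}\label{Basic}
{\rm (a)} If $t,t'\in T$ are distinct, no conjugate of $t^{-1}t'$ lies in~$H$.
This applies in particular to every non-trivial commutator $[t,g]$ with $t\in T$
and $g\in G$.

{\rm (b)} Every $t\in T$ centralises $H\cap H^t$. If $X\leq H$, then
$T\cap C_G(X)$ is a transversal for $C_H(X)$ in $C_G(X)$, and its size is the
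number of fixed points of~$X$.

{\rm (c)} The subgroup~$H$ controls fusion: if $X\leq H$ and $X^g\leq H$, then
$g\in C_G(X)H$.

{\rm (d)} We have $|H|<|C_G(t)|$ for all $t\in T$.

{\rm (e)} If~$r$ is a prime and $R\leq G$ an $r$-subgroup, then
$|T\cap C_G(R)|\equiv n \pmod r$.
\end{lem}
\begin{proof}
Part~(a) restates sharp transitivity. Let $t_\beta\in T$ be the element
mapping~$1$ to~$\beta$. Then $t_\beta^h=t_{\beta h}$ for $h\in H$. So~$t_\beta$
centralises~$X$ if and only if~$X$ fixes~$\beta$, which gives~(b). In~(c), the
group~$X$ fixes $\beta:=1g^{-1}$, whence $t_\beta\in C_G(X)$ and $t_\beta g\in H$.
Part~(d) holds as $|t^G|<|T|=n$. For~(e), let~$R$ act on~$T$ by conjugation.
\end{proof}

In the next two sections~$G$ is almost simple with socle~$S$ and~$H$ is maximal.
We put $H_0:=H\cap S$. Then $H_0\neq1$ (see~\cite{LPS}), and $H=N_G(H_0)$.

\section{Almost simple groups with alternating socle}\label{3}

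\begin{lem}\label{Cycles}
Let~$m$ be large, let $t\in S_m$ have at most $m/100$ cycles, fixed points
included, and let $2\leq j\leq m/4$. Then $t^gt^{-1}$ is a product of~$2j$
disjoint transpositions for some $g\in A_m$.
\end{lem}
\begin{proof}
Consider the following pairs of permutations of~$4$ or~$8$ points.
$$\begin{array}{c|l|l}
\text{type} & u & g\\ \hline
(4) & (1,2,3,4) & (2,4)\\
(2,2) & (1,2)(3,4) & (2,3)\\
(3,1) & (1,2,3) & (2,3,4)\\
(3,5) & (1,2,3)(4,5,6,7,8) & (1,4)(3,6)(7,8)
\end{array}$$
In each case $u^gu^{-1}$ is an involution without fixed points, and every cycle
of~$u$ of length greater than~$1$ contains a fixed point of~$g$. Take a disjoint
union of such pairs and of points fixed by both~$u$ and~$g$. If~$a$ and~$b$ are
fixed by~$g$ and lie in different cycles of~$u$, then replacing~$u$ by $u(a,b)$
joins these cycles and leaves $u^gu^{-1}$ unchanged. So it suffices to cut the
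cycle lengths of~$t$ into parts which form groups of the four types, of total
size~$4j$, and further parts~$1$. The part~$1$ of a group $(3,1)$ must be a whole
cycle of~$t$, and~$g$ must be even.

Cut $m \bmod 4$ parts~$1$ from the longest cycle. From each remaining length not
divisible by~$4$ cut a \textit{head} of size $2$, $3$ or~$5$, or of size~$1$ if
the length is~$1$, so as to leave a multiple of~$4$. The sum of the heads is
divisible by~$4$. They can therefore be split into families of at most four
members, each with sum divisible by~$4$. Heads of sizes $1,2,3,5$ need partners
of sizes $3,2,5,3$. The partners of one family add up to a multiple of~$4$ not
exceeding~$20$.

If~$t$ has~$c$ cycles, what is left of them contains at least $(m-3-21c)/20>c+1$
disjoint segments of length~$20$. Cut the partners of each family from a segment
of its own, and cut everything else into parts~$4$. A spare segment provides five
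parts~$4$ in one cycle. Keeping two of these, dissolve groups into parts~$1$
until the total size is~$4j$. If~$g$ is now odd, replace the two parts~$4$ by a
group $(3,5)$.
\end{proof}

\begin{prp}\label{Alternating}
If $S=A_m$, then~$m$ is bounded.
\end{prp}
\begin{proof}
Let~$m$ be large. Suppose first that~$H$ is not primitive on $\{1,\ldots,m\}$.
Then~$H$ contains a double transposition and $|H|\geq2^{m/2}$. Let
$1\neq t\in T$. A permutation with distinct cycle lengths has a centraliser of
order at most $m^{\sqrt m}$, so $t^G=t^{S_m}$ by Lemma~\ref{Basic}(d). If~$t$
moves at least four points, there are $a,b$ with $a,b,at,bt$ distinct, and
$[t,(a,b)]$ is a double transposition. If~$t$ is a transposition or a $3$-cycle,
some $[t,g]$ is again a double transposition. This contradicts
Lemma~\ref{Basic}(a).

Thus~$H$ is primitive. If $|H_0|$ is odd, then~$H$ is soluble, so~$m$ is prime
and $H=G\cap\mathrm{AGL}(1,m)$. An element of~$H_0$ of order $(m-1)/2$ is then
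real in~$A_m$ but not in~$H$, contrary to Lemma~\ref{Basic}(c). So~$H_0$ contains
an involution, which by Jordan's theorem is not a double transposition. Also
$|H|<4^m$ by~\cite{PS}.

Let $c(g)$ be the number of cycles of~$g$. The identity
$\sum_{g\in S_m}K^{c(g)}=K(K+1)\cdots(K+m-1)$, with $K=5^{100}$, shows that at
most $m!\,(m+1)^K5^{-m}$ permutations have more than $m/100$ cycles. This is less
than~$|T|$. Now Lemma~\ref{Cycles} contradicts Lemma~\ref{Basic}(a).
\end{proof}

\section{Almost simple groups of Lie type}\label{4}

\subsection{Generalities}
In this section we prove that $|S|$ is bounded if~$S$ is of Lie type. Let~$p$ be
the characteristic, and let $\hat S=\bG^F$ be the group of inner-diagonal
automorphisms, with~$\bG$ simple of adjoint type and rank~$l$. We normalise~$q$
so that $|\hat S|$ has order of magnitude $q^{\dim\bG}$. For the Suzuki and Ree
groups, $q^2$ is then an odd power of~$p$.

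Assume that there is a sequence of envelopes with $|S|\to\infty$. We pass to
subsequences freely. In particular, the groups~$S$ belong to one family, and
either~$l$ is fixed or $l\to\infty$. We write $a\lesssim b$ for $a\leq b+o(l)$,
and note that $\log_q|\Out(S)|=o(l)$. Put
$$\eta:=\log_q|H|,\qquad \mu:=\min_{1\neq h\in H}\log_q|h^S|.$$

Call an automorphism of a group of Lie type \textit{regular} if one of its powers
is induced by a regular semisimple element of the adjoint group. For inner
automorphisms of simple groups, the next lemma and its proof are due to
Gow~\cite{Gow}.

\begin{lem}\label{Gow}
Let $K=\mathbf{K}^F$, with~$\mathbf{K}$ semisimple and simply connected, and
let~$t$ be a regular automorphism of~$K$. Let $x\in K$ be semisimple, with
non-central component in each $F$-simple factor. Then~$x$ is conjugate in~$K$ to
$[t,g]$ for some $g\in K$.
\end{lem}
\begin{proof}
The number of $g\in K$ with $[t,g]\in x^K$ is
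$$\sum_\chi|\tilde\chi(t)|^2\,\overline{\omega_\chi(x)},\qquad
\omega_\chi(x)=|x^K|\chi(x)/\chi(1).$$
Here~$\chi$ runs over the $t$-invariant irreducible characters of~$K$,
and~$\tilde\chi$ extends~$\chi$ to $K\rtimes\langle t\rangle$. In an $F$-simple
factor, all characters except the Steinberg character lie in $p$-blocks of full
defect \cite[Theorem~6.18]{CE}, and non-central semisimple classes have length
divisible by~$p$. So modulo a prime ideal over~$p$, only the Steinberg character
$\mathrm{St}$ of~$K$ contributes, and $\omega_{\mathrm{St}}(x)=\pm|x^K|_{p'}$.

By the Solomon--Tits theorem, $|\widetilde{\mathrm{St}}(t)|$ is the absolute
value of the reduced Euler characteristic of the fixed point set of~$t$ on the
building. The fixed point set of a regular semisimple power of~$t$ is a sphere,
possibly empty, on which~$t$ acts. Thus this value is~$1$, and the sum is prime
to~$p$.
\end{proof}

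\begin{cor}\label{NoRegular}
No element of~$T$ is regular.
\end{cor}
\begin{proof}
Otherwise~$H_0$ is a $p$-group, by Lemmas~\ref{Basic}(a) and~\ref{Gow}. By the
Borel--Tits theorem and the maximality of~$H$, it is also parabolic. A Borel
subgroup which is a $p$-group has a maximal normaliser for only finitely
many~$S$.
\end{proof}

A \textit{fundamental subgroup} of~$S$ is a subgroup of type $\SL(2,q)$ generated
by two opposite long root subgroups. Orthogonal groups have dimension at
least~$7$, and odd characteristic if the dimension is odd. We name the
involutions of $\Sp(2m,2^f)$ as in~\cite{AS}.

\begin{lem}\label{Roots}
Let~$U$ be a Sylow $p$-subgroup of~$S$. If~$S$ is $\PSL(d,q)$ with $d\geq3$, or
$\PO^+(8,q)$, then~$H_0$ is not parabolic. Whenever~$H_0$ is not parabolic, $T$
contains some $z$ with $1\neq z\in Z(U)$, and the following statements hold.

{\rm (a)} If~$S$ is $\PSL^\pm(d,q)$ with $d\geq3$, orthogonal, $E_6^\pm(q)$ or
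$E_7(q)$, then~$H$ contains no non-central element of a fundamental subgroup.

{\rm (b)} If $S=\PSp(2m,q)$ with~$q$ odd or $m=1$, then~$H$ does not contain a
non-split maximal torus of a fundamental subgroup.

{\rm (c)} If $S=\Sp(2m,2^f)$ with $m\geq2$, then~$H$ contains no involution of
type~$c_2$.
\end{lem}
\begin{proof}
Suppose in the first statement that $H_0\geq U$ is parabolic. Then
$Z(O_p(H_0))$ contains a root element. By Lemma~\ref{Basic}(c) it contains all
root elements of~$U$. But these generate the non-abelian group~$U$.

If~$H_0$ is not parabolic, then $p\mid n$. As $C_{\Aut(S)}(U)=Z(U)$ (see
\cite[Section~3.1]{GLS}), Lemma~\ref{Basic}(e) provides~$z$. We now use
Lemma~\ref{Basic}(a). In~(a), $z^S$ consists of all long root elements, and every
non-central element of $\SL(2,q)$ is a product of at most two transvections.
In~(b), the commutators $[z,g]$ in $\SL(2,q)$ take all traces $2+c^2$, and some
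of these belong to irreducible elements. In~(c) we may assume that
$z\in\Sp(4,2)\cong S_6$. There~$c_2$ is the class of double transpositions, which
lies in the square of each class of involutions.
\end{proof}

Call a non-trivial cyclic Hall subgroup of~$\hat S$ \textit{good} if it has odd
order, lies in~$S$, and all its non-trivial elements have the same
centraliser~$Y$ in~$\hat S$, a maximal torus of order $O(q^l)$.

\begin{lem}\label{Counting}
Let $R\leq R'$ be good. Assume that $C_G(R')/(Y\cap G)$ is a $2$-group, and that
$T\cap C_G(y)\subseteq C_G(R')$ for all $1\neq y\in R$. Then~$R'$ fixes a point,
or~$|R|$ divides $|T\cap C_G(R')|$.
\end{lem}
\begin{proof}
Write $C_G(R')=R'\times C_0$. By Corollary~\ref{NoRegular},
$T\cap C_G(R')\subseteq C_0$. Suppose that some $1\neq y\in R$ fixes a point, say
$y\in H$. Both~$R'$ and~$C_0$ are normal in $C_G(y)$, and $C_G(y)=C_H(y)C_0$ by
Lemma~\ref{Basic}(b). So $|C_G(y):C_H(y)|$ is prime to~$|R'|$, and $R'\leq H$.

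Otherwise~$|R|$ divides $n=|T|$. As~$R$ acts semiregularly on
$T\setminus C_G(R')$ by conjugation, the claim follows.
\end{proof}

\begin{lem}\label{Characters}
If~$\hat S$ has a good subgroup, then
\begin{equation}\label{Sum}
\sum_{1\neq h\in H}|h^S|^{-1/2}\geq q^{-l/2-o(l)}.
\end{equation}
In particular, $\mu\lesssim2\eta+l$.
\end{lem}
\begin{proof}
Let~$y$ be an element of prime order~$r$ of a good subgroup, and put
$D:=|\hat S|_{p'}/(|Y||\hat S:S|)$. Suppose that every irreducible character
of~$G$ of degree at least~$D$ occurs in~$1_H^G$. The sum of the elements of~$T$
acts on the permutation module as the all-one matrix. Hence
$\sum_{t\in T}\psi(t)=0$ for all these characters~$\psi$.

A linear character~$\theta$ of~$Y$ with $\theta(y)\neq1$ is in general position,
because its stabiliser centralises~$y$. So the Deligne--Lusztig character
$R_{Y,\theta}$ is irreducible up to sign \cite[Chapter~7]{Carter}, and its
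constituents on~$S$ have degree at least~$D$. Inducing these to~$G$, and using
that $T\cap S$ is $G$-invariant, we get $\sum_{t\in T\cap S}R_{Y,\theta}(t)=0$.
By the character formula,
$$\frac1{|Y|}\sum_\theta\bigl(1-\overline{\theta(y)}\bigr)R_{Y,\theta}
=Q_Y-\mathbf{1}_{y^{\hat S}},$$
where~$Q_Y$ is the Green function, extended by zero outside the unipotent
elements. Summation over $T\cap S$ gives
$|T\cap y^{\hat S}|=\sum_{t\in T\cap S}Q_Y(t)$. Now~$Q_Y$ has integer values,
and~$y$ centralises no non-trivial unipotent element. So the last sum is
congruent modulo~$r$ to $Q_Y(1)=\pm|\hat S|_{p'}/|Y|$, which is prime to~$r$.
Thus~$T$ contains a regular element, a contradiction.

Some irreducible~$\psi$ of degree at least~$D$ therefore satisfies
$\sum_{h\in H}\psi(h)=0$. Then
$D\leq\sum_{h\neq1}|\psi(h)|\leq\sum_{h\neq1}|C_G(h)|^{1/2}$. Dividing by
$|G|^{1/2}$ yields~(\ref{Sum}).
\end{proof}

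\begin{lem}\label{Field}
Suppose that~$\bG$ is not of type~$D_4$. If an odd prime~$\ell$ divides
$|G\hat S:\hat S|$, then $\eta\lesssim\dim\bG/\ell$.
\end{lem}
\begin{proof}
The group $G\hat S/\hat S$ is abelian and generated by the image of~$T$. So some
$t\in T$ has a power in the coset $\hat SF_0$, where~$F_0$ is a Steinberg
endomorphism with $F_0^\ell=F$. By Lang's theorem, $C_{\hat S}(t)$ embeds in
$\bG^{F_0}$. Now apply Lemma~\ref{Basic}(d).
\end{proof}

\subsection{The classical groups}
In this subsection~$S$ is one of the following groups, with natural module~$V$ of
dimension~$d$.
$$\begin{array}{l|l|c|c|c}
S & m & \dim E & e & \delta\\ \hline
\PSL(d,q),\ d\geq3 & \text{odd},\ m\in\{d-1,d\} & m & m & 0\\
\PSU(d,q),\ d\geq3 & \text{odd},\ m\in\{d-1,d\} & m & 2m & 0\\
\PSp(2m,q) & m\geq2 & 2m & 2m & 0\\
\Omega(2m+1,q) & m\geq3 & 2m & 2m & 0\\
\PO^-(2m,q) & m\geq4 & 2m & 2m & 0\\
\PO^+(2m+2,q) & m\geq4 & 2m & 2m & 1
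\end{array}$$
We write $\Omega(V)$ for the quasisimple classical group on~$V$, and similarly
for subspaces. We use Aschbacher's description of the maximal subgroups as
presented in~\cite{KL}.

Let $R'\leq S$ be cyclic of order $\Phi_e^*(q)$. Then $V=E\oplus V_0$, where
$V_0=C_V(R')$ and $E=[V,R']$ may be identified with the field~$\F_{q^e}$. The
subgroup~$R'$ is good. Its centraliser~$C$ in $G\cap\PGL(V)$ consists of elements
acting on~$E$ by multiplications, and $|C:Y\cap G|\leq1+\delta$.

\begin{lem}\label{Overgroups}
{\rm (a)} The group~$H$ is not the stabiliser of an extension field structure of
odd prime degree.

{\rm (b)} If $S=\Sp(4,2^f)$, then~$G$ contains no automorphism interchanging long
and short roots.

{\rm (c)} The group~$R'$ fixes no point.
\end{lem}
\begin{proof}
(a) Let~$b$ be the degree. A self-dual normal basis of the extension gives an
element $w\in H_0$ of order~$b$ which acts non-trivially on the larger field and
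cyclically permutes~$b$ isometric, mutually orthogonal summands of~$V$. Such an
element is real in~$S$. It is not real in~$H$, since~$H$ acts on the
multiplicative group of the larger field through an abelian group. This
contradicts Lemma~\ref{Basic}(c).

(b) Otherwise~$H_0$ has even order, by \cite[Table~8.14]{BHR}. If it is
parabolic, it is a Borel subgroup. This is excluded as in Lemma~\ref{Roots},
since $Z(U)$ contains root elements of both lengths. Now~$H$ has a $2$-element
interchanging long and short roots, and this centralises an involution of~$H_0$.
That involution has type~$c_2$, contrary to Lemma~\ref{Roots}(c).

(c) Suppose that $R'\leq H$. We have $|R'|>2e+1$, and~$R'$ lies in no subfield
subgroup. By \cite[Theorem~2.2 and Lemmas~2.3--2.10]{GM} and~(a), the type of~$H$
is one of the following.
\begin{itemize}
\item[(i)] For~$S$ not symplectic: a reducible subgroup; $\GU(d,q^{1/2})$ in a
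linear group; $\GU(d/2,q)$ or an orthogonal group over~$\F_{q^2}$ in an
orthogonal group; or $G_2(q)$ in $\Omega(7,q)$.
\item[(ii)] For~$S$ symplectic: $\Sp(m,q^2)$; $\GU(m,q)$ with~$q$ odd;
$O^-(2m,q)$ with~$q$ even; or $G_2(q)$ with $m=3$ and~$q$ even.
\end{itemize}
Note that a Suzuki subgroup of $\Sp(4,q)$ contains only part of~$R'$. A parabolic
subgroup contains~$R'$ only if~$S$ is linear, so~$H_0$ is not parabolic.

Each group in~(i) contains a non-central element of a fundamental subgroup,
contrary to Lemma~\ref{Roots}(a). In the orthogonal group over~$\F_{q^2}$ take
$\diag(\lambda,\lambda^{-1})$ on a hyperbolic plane, with~$\lambda$ of order
$q+1$. In the others take a long root element.

In~(ii), Lemma~\ref{Roots}(b) excludes $\GU(m,q)$. For even~$q$,
Lemma~\ref{Roots}(c) excludes $\Sp(m,q^2)$ and $O^-(2m,q)$. For odd~$q$, the
transvections of $\Sp(m,q^2)$ meet both classes of unipotent elements of~$S$ with
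two Jordan blocks of size~$2$ and no larger blocks. One of these classes contains
a commutator $[z,g]$. Finally, for $G_2(q)$ we have $n=q^3(q^4-1)$, whereas the
only non-trivial class of~$G$ shorter than~$n$ is that of the $q^6-1$
transvections.
\end{proof}

Let~$J$ be the odd part of $|G\hat S:\hat S|$, write $q=q_1^J$, and let
$R\leq R'$ have order $\Phi^*_{eJ}(q_1)$. Let~$\varepsilon$ be the product of the
numbers $1-1/\ell$ over the odd primes~$\ell$ dividing~$mJ$. The standard bound
$\Phi_N^*(x)\geq x^{\varphi(N)}/(4N)$ gives
\begin{equation}\label{SizeR}
|R|\geq q^{\varepsilon m}/(4eJ).
\end{equation}

\begin{lem}\label{Divisibility}
The order of~$R$ divides $|T\cap C|$.
\end{lem}
\begin{proof}
Let $1\neq y\in R$. An element $t\in C_G(y)$ acts on~$E^*$ by
$a\mapsto(a^\gamma)^{\pm1}$ with $\gamma\in\Aut(E)$, where the minus sign is only
needed for linear~$S$. The odd order part of~$\gamma$ fixes~$y$ and~$\F_{q_1}$,
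which generate~$E$. So the order~$j$ of~$\gamma$ is a power of~$2$. If~$S$ is not
linear, the involution of $\Aut(E)$ inverts~$y$, whence $j=1$. If $j=1$, then
$t\in C$. By Lemmas~\ref{Counting} and~\ref{Overgroups}(c), it remains to exclude
the case where $S=\PSL(d,q)$, $t\in T$ and~$j$ is even. Then $q=q_0^j$ is a
square.

We claim that the preimage of~$H_0$ in $\SL(V)$ contains a non-scalar element~$x$
conjugate to $\diag(v,\ldots,v,1,\ldots,1)$, where $v\in\SL(2,q)$ is semisimple
of order $2$, $3$ or~$4$. Recall that~$H$ is neither parabolic nor the normaliser
of a Singer cycle. If~$p$ is odd, $H_0$ contains a four-group, by inspection of
the geometric subgroups and by the Brauer--Suzuki theorem. If its preimage is
abelian, it contains a non-scalar involution~$x$. Otherwise the lifts of its
involutions anticommute, and one of them can be scaled to an element~$x$ with
$x^2=-1$ which is conjugate to~$-x$.

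If $p=2$, then~$H_0$ involves~$S_3$. This is clear for the geometric subgroups.
The only non-abelian simple groups not involving~$S_3$ are the Suzuki groups and
$\PSL(2,3^f)$ with~$f$ odd~\cite{Glauberman}. Their absolutely irreducible
$2$-modular representations are self-dual or unitary, so they give no maximal
subgroup here. The preimage of~$H_0$ thus has a real element~$x$ of order~$3$,
and the claim is proved.

Lift~$t$ to an element $g\rho$ of $\GL(V)\rtimes\langle\rho\rangle$, where~$\rho$
is a standard field or graph-field automorphism of order~$j$. By Shintani
descent~\cite{DM}, taking $j$-th powers gives a bijection from the
$\GL(V)$-classes in the coset $\GL(V)\rho$ to the $\rho$-stable classes of
$\GL(V)$. Now~$E$ is the sum of~$k$ isomorphic irreducible modules for~$t^j$, of
dimension~$b$ say, and $kb=m$ is odd. So we may assume that
$g=\diag(g_1,\ldots,g_1,g_0)$, with~$k$ blocks~$g_1$ of size~$b$ and with~$g_0$
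acting on~$V_0$. Arrange the first $k-1$ blocks in pairs, and join the last block
to~$V_0$. We distribute the copies of~$v$ over these pieces, filling the pairs
first, and write each piece of~$x$ as a commutator with~$t$, up to conjugacy.

If a pair receives fewer than~$b$ copies, put at most $(b-1)/2$ into each block
and apply Lemma~\ref{Gow}. If it receives~$b$ copies, note that on this pair~$t$
centralises $\GL^\pm(2,q_0)\otimes I_b$. That group contains involutions
$w_1,w_2$ whose product is conjugate to $v\otimes I_b$. As $(tw_i)^j=t^j$, both
$tw_1$ and~$tw_2$ are conjugate to~$t$, and $(tw_1)^{-1}(tw_2)=w_1w_2$. On the
last piece either~$t$ is regular, or the piece has dimension~$1$, or it is
another pair with $b=1$. The same arguments apply, because $x\neq-1$.

Hence a conjugate of~$x$ equals $[t,u]$ with $u\in\GL(V)$. As $\det x=1$, the
determinant of~$u$ is fixed by~$\rho$. Every such scalar is the determinant of an
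element centralising~$t$, supported on the first block. So we may take
$u\in\SL(V)$, which contradicts Lemma~\ref{Basic}(a).
\end{proof}

Let $t\in C$ act on~$E$ as multiplication by~$a$. Let~$k$ be the degree of~$E$
over the subfield generated by~$a$ and the scalars. If~$k$ is even, then~$a^2$ is
a scalar. If~$k$ is odd, then $m=kc$ for an integer~$c$, and~$E$ is a direct sum
of~$k$ irreducible $t$-modules, which can be chosen orthogonal if there is a
form. Let~$W$ be the sum of one of them and~$V_0$. We call~$t$ \textit{typical of
multiplicity~$k$} if~$k$ is odd, $c+\delta\geq2$, and~$t$ is regular on
$\Omega(W)$.

For odd~$k$ and $c\geq2$, regularity can fail only if $\delta=1$ and~$a^4$ is a
scalar. For $c=\delta=1$ it fails for $O(q)$ elements. Counting in the subfields
of~$E$, we find that~$C$ has $O(q)$ elements which are not typical, and
$O(q^{m/k+\delta})$ typical elements of multiplicity at least~$k$. By
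Corollary~\ref{NoRegular}, a typical element of~$T$ has multiplicity at
least~$3$.

\begin{lem}\label{Support}
Suppose that~$T$ contains a typical element~$t$ of multiplicity $k=m/c$. Then
$\eta\lesssim km+\delta$. If~$S$ is linear or unitary, then $\mu\gtrsim2s(d-s)$
with $s=(c+1)/2$. Otherwise $\mu\gtrsim s(d-s-1)$ with $s=c+\delta$.
\end{lem}
\begin{proof}
The centraliser of~$t$ on~$E$ has type $\GL^\pm(k,q^c)$, so the first claim
follows from Lemma~\ref{Basic}(d). If~$H_0$ were reducible, $H$ would be the
stabiliser of a subspace or of a pair of subspaces, and
$\eta\gtrsim(\dim\bG-l)/2$. This is incompatible with the first claim. So~$H_0$
is irreducible, and $O_p(H_0)=1$.

Let $h\in H\cap\PGL(V)$ have prime order. Let $\nu(h)$ be the least codimension
of an eigenspace of~$h$ over~$\overline{\F}_q$, and suppose that
$2\nu(h)<\dim W$. For $g\in H_0$, the semisimple part~$x$ of $[h,g]\in\Omega(V)$
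satisfies $\dim[V,x]<\dim W$. If $x\neq1$, then by Witt's theorem~$x$ is
conjugate to a non-central element of $\Omega(W)$. When $\Omega(W)=\Omega^+(4,q)$
we have $\dim[V,x]=2$, so both components of~$x$ are non-central. This
contradicts Lemmas~\ref{Gow} and~\ref{Basic}(a).

Thus all the $[h,g]$ are $p$-elements. By a theorem of Guralnick and Robinson
\cite[Theorems~A and~D(ii)]{GR}, an element of prime order of a finite group,
all of whose commutators are $p$-elements, is central modulo~$O_p$. Applied to
$H_0\langle h\rangle$, this gives $[h,H_0]\leq O_p(H_0)=1$. Then~$H_0$ stabilises
the largest eigenspace of~$h$, which is defined over the ground field as
$\nu(h)<d/2$. This is absurd.

Hence $\nu(h)\geq s$, and the bound for $|h^S|$ follows from
\cite[Lemma~3.4]{LSh}. An element of prime order outside $\PGL(V)$ is a field,
graph or graph-field automorphism. Its class has at least $q^{\dim\bG/2-o(l)}$
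elements, or $q^{(d^2-d-2)/2-o(l)}$ for a graph automorphism of $\PSL^\pm(d,q)$.
So the bound holds for it too.
\end{proof}

\begin{prp}\label{Classical}
The group~$S$ is not one of the groups of this subsection.
\end{prp}
\begin{proof}
Let $\Pi(x)$ be the product of $1-1/\ell$ over the odd primes $\ell\leq x$. Then
$$\Pi(5)=\tfrac8{15},\quad \Pi(7)=\tfrac{16}{35},\quad \Pi(11)=\tfrac{32}{77},
\quad \Pi(21)>\tfrac13,\quad \Pi(33)>\tfrac3{10}.$$
Also $\Pi(x)\geq x^{-1/2}$, since $(1-1/i)^2\geq(i-2)/i$. It follows that
\begin{equation}\label{Pi}
\Pi(4x+9)>1/x\quad\text{for all integers } x\geq3.
\end{equation}
Below, $\ell$ denotes a prime divisor of~$J$. Lemmas~\ref{Characters}
and~\ref{Field} give
\begin{equation}\label{Squeeze}
\mu-l\lesssim2\eta\lesssim2\dim\bG/\ell.
\end{equation}
We always have $\mu\gtrsim2l-1$, the extreme cases being reflections and the
graph automorphisms of $\PSL^\pm(4,q)$. So $\ell=O(m)$.

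Suppose that $l\to\infty$. By Mertens' theorem, $1/\varepsilon=O(\log m)$. As
$1\in T\cap C$, Lemma~\ref{Divisibility} gives $|T\cap C|\geq|R|$.
By~(\ref{SizeR}), $T$ has a typical element of multiplicity $O(\log m)$. Now
Lemma~\ref{Support} shows that $\eta=O(m\log m)$, while~$\mu$ is at least a
constant times $m^2/\log m$. This contradicts~(\ref{Squeeze}).

So~$l$ is fixed, $q\to\infty$, and we may assume that~$\varepsilon$ is constant.
If $m=2$, at most two elements of~$C$ are not regular, contrary to
Lemma~\ref{Divisibility}. If $m\geq3$, then~(\ref{Squeeze}) gives
$\ell\leq2\dim\bG/(l-1)\leq4m+9$. So $\varepsilon m>1$ by~(\ref{Pi}), and~$T$ has
a typical element. Let $k=m/c$ be the least multiplicity of such an element. From
$|T\cap C|\geq|R|$ we obtain
\begin{equation}\label{Eps}
\varepsilon\leq1/k+\delta/m.
\end{equation}
We contradict this by inserting the bounds of Lemma~\ref{Support}
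into~(\ref{Squeeze}).

If~$S$ is linear or unitary, then $c\geq3$ and
$2\eta\gtrsim cd+1-(c+1)^2/2\geq2cd/3$. Hence $c\leq3k$ and
$\ell\leq3d/c\leq3k+1$. In the other cases with $\delta=0$ we have $c\geq2$ and
$2\eta\gtrsim2cm-c^2-c-m\geq cm$. Hence $c\leq2k$ and $\ell\leq4k+1$. In both
situations all primes dividing~$mJ$ are at most $4k+9$, and~(\ref{Pi})
contradicts~(\ref{Eps}).

Let $\delta=1$. Then $\dim\bG=(m+1)(2m+1)$ and
\begin{equation}\label{Plus}
2km+2\gtrsim2\eta\gtrsim2cm+m-c^2-c-1\geq5cm/3.
\end{equation}
So $c\leq2k$, and $\ell\leq3k$ provided that $m\geq7$. If $k\geq5$ and $m\geq7$,
then $\varepsilon\geq\Pi(3k)>1/k+1/m$. If $k=m=5$, then $\eta\gtrsim6$, so
$\ell\leq11$ and $\varepsilon\geq\Pi(11)>2/5$. If $k=3$, then~(\ref{Plus}) forces
$c\in\{2,3\}$, and in both cases $\ell\leq7$. For $c=3$ this gives
$\varepsilon\geq\Pi(7)>4/9$.

There remains $k=3$ and $c=2$, that is, $S=\PO^+(14,q)$. As $\Pi(5)>1/2$, we must
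have $7\mid J$, so $\eta\lesssim13$. If $h\in H$ has order greater than~$2$, a
power of~$h^2$ of prime order is a field automorphism or lies in~$\hat S$. No
element of~$\hat S$ has $\nu=3$. So the proof of Lemma~\ref{Support} applies to
this power with $s=4$, and $|h^S|\geq q^{36-o(1)}$.

By Lemma~\ref{Basic}(c), $H$ has no more conjugacy classes than~$G$, hence at
most $q^{7+o(1)}$ (see~\cite{FG}). By the Frobenius--Schur formula and the
Cauchy--Schwarz inequality, $H$ has at most $q^{10+o(1)}$ involutions~$h$. Each
satisfies $|h^S|\geq q^{30-o(1)}$. The left hand side of~(\ref{Sum}) is therefore
at most $q^{-5+o(1)}$. As $l=7$, this is a contradiction.
\end{proof}

\subsection{The remaining groups}

\begin{prp}\label{Small}
The group~$S$ is neither $\PSL(2,q)$ nor $\PO^+(8,q)$.
\end{prp}
\begin{proof}
Let $S=\PSL(2,q)$ with $q=p^f$, and let $Y\leq\hat S$ be cyclic of order $q+1$.
Let $R\leq Y$ be a Sylow subgroup for a Zsigmondy prime for $p^{2f}-1$. If there
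is no such prime, $q$ is a Mersenne prime and we let~$R$ be the $2$-group
$Y\cap S$. Then $C_G(R)\leq Y$, so $T\cap C_G(R)=\{1\}$ by
Corollary~\ref{NoRegular}. By Lemma~\ref{Basic}(b),(e), the group~$R$ fixes
exactly one point. This point is fixed by $Y\cap S$, contrary to
Lemma~\ref{Roots}(b).

Let $S=\PO^+(8,q)$. In Kleidman's list of maximal subgroups~\cite{Kleidman},
Lemma~\ref{Roots} leaves three possibilities. Firstly, $H_0$ may have bounded
order. A subgroup of order $\Phi_6^*(q)$ is good and $\mu\gtrsim7$, so this
contradicts Lemma~\ref{Characters}.

Secondly, $H$ may be the normaliser of a torus of order $(q^2+1)^2$. An element
of~$H_0$ inducing the $q$-th power map on this torus is not real in~$H$. But all
elements of~$S$ are real \cite[Theorem~1.2]{TZ}, contrary to
Lemma~\ref{Basic}(c).

Thirdly, $H_0=\PGL^\pm(3,q)$ with $q\equiv\pm1\pmod3$, in its adjoint
representation. Then~$H_0$ has regular semisimple elements of order~$3$ both
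inside and outside $\PSL^\pm(3,q)$. They are conjugate in~$\bG$, and hence in~$S$,
because elements of order~$3$ have connected centralisers in~$\bG$. They are not
conjugate in~$H$, again a contradiction.
\end{proof}

\begin{prp}\label{Exceptional}
The group~$S$ is not of exceptional type.
\end{prp}
\begin{proof}
We use the following values of~$e$.
$$\begin{array}{c|cccccccccc}
S & {}^2B_2 & {}^2G_2 & {}^2F_4 & G_2 & {}^3D_4 & F_4 & E_6 & {}^2E_6 & E_7 & E_8\\ \hline
e & 8 & 12 & 24 & 3,\,6 & 12 & 8,\,12 & 9 & 18 & 18 & 30
\end{array}$$
Write $q^e=p^N$. Let~$R$ be a largest Sylow subgroup of~$S$ belonging to a
Zsigmondy prime for $p^N-1$. Then~$R$ is good and $|R|\to\infty$. We claim
that~$R$ fixes a point.

Let $S\neq E_7(q)$. The torus~$Y$ is cyclic, and its non-regular elements form a
subgroup of order at most~$3$. All non-trivial elements of~$R$ have the same
centraliser in $\Aut(S)$. The orders of the centralisers of outer automorphisms
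show that this is~$Y$, except in the four cases below. In these it is
$Y\langle\tau\rangle$ for an involution~$\tau$. The last column gives
$u:=|[Y,\tau]|$ modulo~$|R|$, where~$\zeta_i$ is a root modulo~$|R|$ of the
$i$-th cyclotomic polynomial.
$$\begin{array}{c|c|c|c}
S & e & C_S(\tau) & u\\ \hline
G_2(q) & 3 & G_2(q^{1/2}) & 2\zeta_6\\
E_6(q) & 9 & {}^2E_6(q^{1/2}) & 2\zeta_6\\
G_2(3^f),\ f\text{ odd} & 6 & \text{Ree group} & 2(1+\zeta_6)\\
F_4(2^f),\ f\text{ odd} & 12 & \text{Ree group} & 2(1+\zeta_{12}+\zeta_{12}^2)
\end{array}$$
These residues are found by adding the two factors $|C_Y(\tau)|$ and~$u$
of~$|Y|$. The non-regular elements of~$Y\tau$ fill at most three cosets of
$[Y,\tau]$, and~$T$ is invariant under $Y\cap S$. So in all cases
$3|T\cap C_G(R)|=3a+bu$ with $1\leq a\leq3$ and $0\leq b\leq9$, where $b=0$ if
there is no~$\tau$. Read as cyclotomic integers, the entries of the last column
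are irrational. The norm of $3a+bu$ is thus a bounded non-zero integer, and~$|R|$
cannot divide $|T\cap C_G(R)|$. The claim follows from Lemma~\ref{Counting}.

Let $S=E_7(q)$, and define~$J$ and~$q_1$ as before. Since $\mu\gtrsim34$,
Lemmas~\ref{Characters} and~\ref{Field} show that the primes dividing~$J$ are at
most~$7$. Hence $\Phi^*_{18J}(q_1)\geq q^{9\Pi(7)-o(1)}>q^4$. The centraliser
in~$G$ of a non-trivial element of the subgroup of this order lies in~$Y$, which
has at most $3(q+1)$ non-regular elements. By Lemma~\ref{Counting}, the subgroup
of order $\Phi_{18}^*(q)$ fixes a point. This proves the claim.

Thus~$|R|$ divides~$|H_0|$, for each listed value of~$e$. The maximal subgroups
with~$|H_0|$ unbounded are known; see \cite[Theorem~8]{LSe} and~\cite{LSS}, and
\cite{BHR,Malle} for the groups of small rank. Comparing orders, we find no
candidate in $G_2(q)$ or $F_4(q)$, and the following ones otherwise.

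For ${}^2B_2$, ${}^2G_2$, ${}^2F_4$, ${}^3D_4$ and~$E_8$ we get $H=N_G(Y)$, so
$\eta\lesssim l$. In~${}^2B_2$ all involutions lie in~$T$ by Lemma~\ref{Roots},
although~$|H_0|$ is even. In ${}^2G_2$, ${}^2F_4$ and~$E_8$ we have
$\mu\gtrsim8$, $22$ and~$58$, respectively, contrary to Lemma~\ref{Characters}.
In~${}^3D_4$ all elements are real~\cite{TZ}, whereas an element of~$H_0$ acting
on~$Y$ with order~$4$ is not real in~$H$.

The subgroups of type ${}^2E_6(q^{1/2})$ in $E_6(q)$, and of type
${}^2E_6(q)\times(q+1)$ in $E_7(q)$, contain long root elements. They are
excluded by Lemma~\ref{Roots}(a).

The last candidate has type $\PSL^\pm(3,q^3).3$ in $E_6^\pm(q)$. It is normalised
by a maximal torus~$Y_1$ of~$\hat S$ of order $(q^3\mp1)^2$. Put $X:=Y_1\cap S$.
Then $C_G(X)=Y_1\cap G\leq H$, so $N_S(X)\leq H_0$ by Lemma~\ref{Basic}(c). But
$|N_S(X):X|=108$, the centraliser order of an element of type~$2A_2$ in the Weyl
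group, while $|N_{H_0}(X):X|=18$.
\end{proof}

The last three propositions exclude every family. So no sequence with
$|S|\to\infty$ exists.

\section{The primitive right multiplication groups of rcc loops}\label{5}

Let~$G$ be any primitive right multiplication group of an RCC loop, and let~$N$
be its socle. By the O'Nan--Scott theorem~\cite{LPS}, $G$ is of affine, almost
simple, diagonal, product or twisted wreath type. We use a criterion of
Wielandt~\cite{Wielandt}: a subgroup~$X$ of a finite group is subnormal if
$g\in\langle X,X^g\rangle$ always implies $g\in X$.

\subsection{The affine and product types}

\begin{prp}\label{Affine}
If~$N$ is abelian, then~$G$ has prime order.
\end{prp}
\begin{proof}
Identify the points with the additive group~$N$, on which~$H$ acts faithfully and
irreducibly. The element of~$T$ mapping~$0$ to~$b$ has the form
$v\mapsto vh_b+b$. The elements~$h_b$ generate~$H$, and $h_0=1$. Conjugation
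by~$N$ shows that $h_{b'}=h_b$ for $b'\in b+[N,h_b]$, and conjugation by $g\in H$
shows that $h_{bg}=h_b^g$. Writing $h=h_b$, we conclude:
\begin{equation}\label{Meet}
\text{if } bg-b\in[N,h]+[N,h^g],\text{ then } h^g=h.
\end{equation}
The hypothesis holds for all $g\in\langle h,h^g\rangle$. By Wielandt's criterion,
$\langle h\rangle$ is subnormal in~$H$. Hence~$H$ is nilpotent.

If~$H$ is not abelian, choose $g\in Z_2(H)$ and $h=h_b$ with $z:=[h,g]\neq1$.
As~$z$ is central, $N=[N,z]\leq[N,h]+[N,h^g]$, contrary to~(\ref{Meet}). So~$H$
is abelian. If $h_b\neq1$, then $[N,h_b]=N$ and $h_b=h_0=1$, which is absurd.
Thus $H=1$.
\end{proof}

\begin{lem}\label{Product}
The group~$G$ is not of product type.
\end{lem}
\begin{proof}
Otherwise $N=N_1\times\cdots\times N_k$ with $k\geq2$ acts coordinatewise on a
Cartesian power, no~$N_i$ is regular on its coordinate, and~$G$ permutes
the~$N_i$ transitively. Some $t\in T$ does not normalise~$N_1$. For
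$1\neq x\in H\cap N_1$, the commutator $[t,x]=(x^{-1})^tx$ is non-trivial and has
a fixed point in every coordinate. This contradicts Lemma~\ref{Basic}(a).
\end{proof}

\subsection{The diagonal type}
Here $N=S^k$ with~$S$ non-abelian simple and $k\geq2$. The elements of~$G$ have
the form $(a_1,\ldots,a_k)\sigma$ with $\sigma\in S_k$ and with
$a_i\in\Aut(S)$ all in one coset of~$S$. The group~$H$ consists of those with
$a_1=\cdots=a_k$, which we write as~$a_1\sigma$. The image~$P$ of~$G$ in~$S_k$ is
primitive, unless $k=2$ and $P=1$. Put $P_0:=H\cap S_k$. Then $P/P_0$ is a
section of $\Out(S)$.

\begin{lem}\label{Subnormal}
If $t\in T$ has image $\sigma\in P$, then $\langle\sigma\rangle$ is subnormal in
$P_0\langle\sigma\rangle$.
\end{lem}
\begin{proof}
Choose $h=a\sigma\in H\cap Nt$. If the claim fails, Wielandt's criterion in
$P_0\langle h\rangle$ yields $g\in P_0\cap\langle h,h^g\rangle$ with $h^g\neq h$.
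Put $X:=\{v\in N\mid vh\in t^N\}$. Both~$Xh$ and~$X^gh^g$ lie in~$T$, so
$X\cap X^g=\emptyset$ by Lemma~\ref{Basic}(a).

Let $\rho=\rho_1\otimes\cdots\otimes\rho_k$ be an irreducible unitary
representation of~$N$, where we fix one model for each irreducible representation
of~$S$. The operator $\rho(X):=\sum_{v\in X}\rho(v)$ intertwines~$\rho$ with its
twist by~$h$. So $\rho(X)$ and $\rho(X^g)$ can both be non-zero only if~$\rho$ is
invariant under~$h$ and~$h^g$, and hence under~$g$.

In that case~$g$ is implemented by a permutation~$U_g$ of the tensor factors.
Also~$h$ is implemented by a unitary operator~$U_h$ which permutes the factors
and applies to the $i$-th one an intertwiner depending only on~$\rho_i$. So
$[U_h,U_g]$ just permutes the tensor factors, and has positive trace. By Schur's
lemma, $\rho(X)=c_\rho U_h^{-1}$ for a scalar~$c_\rho$, and then
$\rho(X^g)=c_\rho U_g^{-1}U_h^{-1}U_g$. Parseval's identity gives
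$$|N|\,|X\cap X^g|=\sum_\rho\dim\rho\cdot|c_\rho|^2\,\mathrm{tr}\,[U_h,U_g],$$
summed over these invariant~$\rho$. No term is negative, and that of the trivial
representation is positive. This is a contradiction.
\end{proof}

\begin{lem}\label{Powers}
Let $\psi\xi\in H$, where $\psi\in\Aut(S)$ and $\xi\in S_k$ has prime order~$r$
and no fixed points. If $\psi_1\in S\psi$ and $\psi_1^r=\psi^r$, then~$\psi_1$
and~$\psi$ are conjugate in $\Aut(S)$.
\end{lem}
\begin{proof}
The element of~$N$ with entries $\psi^{-i}\psi_1^i$, $0\leq i<r$, along each
cycle of~$\xi$ conjugates~$\psi\xi$ to $\psi_1\xi\in H$. Now apply
Lemma~\ref{Basic}(c).
\end{proof}

\begin{prp}\label{Diagonal}
If~$G$ is of diagonal type, then $G\cong S\times S$, and the loop is isomorphic
to~$S_B$ for a non-empty proper normal subset~$B$ of $S\setminus\{1\}$.
\end{prp}
\begin{proof}
Suppose that $P\neq1$. The images~$\sigma$ of the elements $t\in T$ generate~$P$.
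None of them is a $k$-cycle, as this would give $|t^N|\geq|S|^{k-1}=n$. So the
primitive group~$P$ is not of prime order, and $Z(P)=1$.

Assume that $P_0\neq1$, and let~$M$ be its Fitting subgroup.
Lemma~\ref{Subnormal} gives $[P_0,\sigma]\leq M$ for each~$\sigma$, so
$1\neq[P_0,P]\leq M$. Hence~$M$ is a regular, self-centralising $r$-subgroup
of~$P$ for some prime~$r$. As $M\langle\sigma\rangle$ is nilpotent, each~$\sigma$
is an $r$-element. Lemma~\ref{Powers}, with $\psi=1$, shows that $r\nmid|S|$.
Then the $r$-elements of $\Out(S)$ are field automorphisms and form a normal
subgroup \cite[Section~2.5]{GLS}. So $P/P_0$ is an $r$-group. Thus $P/M$ is
nilpotent and generated by $r$-elements, and~$P$ is an $r$-group. This
contradicts $Z(P)=1$.

Assume that $P_0=1$. Then~$P$ is soluble, and its regular normal $r$-subgroup~$M$
lies in~$P'$. So there is $\psi\xi\in H$ with $1\neq\xi\in M$ such that~$S\psi$
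is a non-trivial $r$-element of $\Out(S)'$. Unless $S=\PO^+(8,q)$, the group
$\Out(S)'$ is a cyclic group of diagonal automorphisms. Then~$M$ is cyclic
and~$r$ is odd. So~$S$ is $\PO^+(8,q)$, or $E_6^\pm(q)$ with $r=3$, or
$\PSL^\pm(d,q)$ with $r\mid(d,q\mp1)$.

In the first two cases~$S\psi$ contains two elements of order~$r$ with
non-isomorphic centralisers; see \cite[Tables~4.5.1 and~4.7.3A,
Proposition~4.9.2]{GLS}. In the third, we may take
$\psi=\diag(\lambda,1,\ldots,1)$. Put
$\psi_1:=\diag(\lambda,\zeta,\zeta^{-1},1,\ldots,1)$ with~$\zeta$ of order~$r$.
If $d=3$ and $\lambda^3=1$, let~$\psi_1$ instead be the companion matrix of
$X^3-\lambda$. Unlike~$\psi$, the element~$\psi_1$ has no eigenspace of
codimension~$1$. All three cases contradict Lemma~\ref{Powers}.

Thus $P=1$ and $k=2$. Identify the points with~$S$, so that $(a,b)$ acts by
$x\mapsto a^{-1}xb$. Let $t=(a,b)\in T$ and $y:=a^{-1}b$. As $(y,y)$ fixes~$1$
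and $1t=y$, it commutes with~$t$ by Lemma~\ref{Basic}(b). So~$a$ commutes
with~$b$. The same holds for $(a^s,b)\in T$, for every $s\in S$. If $a\neq1$,
the elements~$a^s$ generate a group containing~$S$, so $b=1$. Therefore the right
multiplication by~$y$ is $x\mapsto xy$ or $x\mapsto yx$. The elements $y\neq1$ of
the second kind form a normal subset~$B$. Both kinds occur, because
$\langle T\rangle\geq S\times S$.
\end{proof}

\subsection{The main result}

\begin{thm}\label{MainResult}
There is a constant~$n_0$ such that every RCC loop~$\mathcal{L}$ with primitive
right multiplication group~$G$ satisfies one of the following.

{\rm (a)} The loop~$\mathcal{L}$ is a group of prime order.

{\rm (b)} We have $\mathcal{L}\cong S_B$ and $G\cong S\times S$, where~$S$ is a
non-abelian simple group and~$B$ is a non-empty proper normal subset of
$S\setminus\{1\}$.

{\rm (c)} The group~$G$ is of twisted wreath type. In particular,
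$|\mathcal{L}|=|S|^k$ for a non-abelian simple group~$S$ and some $k\geq6$.

{\rm (d)} The group~$G$ is almost simple and $|\mathcal{L}|<n_0$.

Conversely, all loops in~{\rm (a)} and~{\rm (b)} are primitive RCC loops.
\end{thm}
\begin{proof}
By the classification of the finite simple groups, Proposition~\ref{Alternating}
and Section~\ref{4}, only finitely many almost simple groups~$G$ occur. The
affine, product and diagonal types are covered by Proposition~\ref{Affine},
Lemma~\ref{Product} and Proposition~\ref{Diagonal}. The converse is clear for~(a),
and is proved for~(b) in Proposition~\ref{Examples}.
\end{proof}

\begin{cor}
Let $n\geq n_0$ not be of the form~$|S|^k$ with~$S$ non-abelian simple and
$k\geq6$. A primitive RCC loop of order~$n$ exists if and only if a simple group
of order~$n$ exists. In particular, no RCC loop of large composite order not
divisible by~$4$ is primitive.
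\end{cor}

\section{A series of examples}\label{6}

\begin{lem}\label{IsLoop}
Let~$N$ be a group and $B\subseteq N\setminus\{1\}$ a normal subset. Then~$N_B$
is an RCC loop. If~$B$ and $N\setminus B$ both generate~$N$, its right
multiplication group is generated by all left and right multiplications of the
group~$N$.
\end{lem}
\begin{proof}
Clearly~$1$ is an identity element and the right multiplications are bijective.
Consider the equation $x*y=z$. A solution outside~$B$ must be $x^{-1}z$, and one
inside~$B$ must be $zx^{-1}$. These two elements are conjugate, so there is
exactly one solution.

The set~$T$ consists of the left multiplications of~$N$ by the elements of~$B$
and the right multiplications by the other elements. It is normal in the group
generated by all left and right multiplications of~$N$. Both claims follow.
\end{proof}

\begin{prp}\label{Examples}
Let~$S$ be a non-abelian simple group, and let $B,B'$ be non-empty proper normal
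subsets of $S\setminus\{1\}$. Then~$S_B$ is a non-associative primitive RCC loop
with right multiplication group $S\times S$. We have $S_B\cong S_{B'}$ if and
only if some automorphism of~$S$ maps~$B'$ to~$B$ or to
$\{y^{-1}\mid 1\neq y\notin B\}$.
\end{prp}
\begin{proof}
By Lemma~\ref{IsLoop} we have $G=S\times S$. The blocks containing~$1$ are the
normal subgroups of~$S$, so~$G$ is primitive. As~$G$ is not regular, $S_B$ is not
a group.

An isomorphism $S_{B'}\to S_B$ is a permutation of~$S$ which fixes~$1$ and
normalises~$G$. It is therefore an automorphism of~$S$, possibly followed by
inversion. An automorphism~$\alpha$ carries~$S_{B'}$ to~$S_{B'\alpha}$. Inversion
interchanges the two cases of~(\ref{Loop}), and the criterion follows.
\end{proof}

Thus a simple group~$S$ with~$h$ conjugacy classes yields at least
$(2^{h-2}-1)/|\Out(S)|$ primitive loops. For $A_5$, $\PSL(2,7)$ and~$A_6$ the
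exact numbers are $5$, $11$ and~$17$, in agreement with the computation
in~\cite{JKNV}.

\begin{prp}\label{Perfect}
Let~$P$ be a non-trivial perfect group, $S$ a non-abelian simple group and~$K$ a
non-trivial conjugacy class of~$S$. Put $N:=P\times S$ and
$B:=(P\setminus\{1\})\cup K$. Then~$N_B$ is a simple RCC loop.
\end{prp}
\begin{proof}
Both~$B$ and its complement generate~$N$. By Lemma~\ref{IsLoop}, the classes of a
congruence of~$N_B$ are the cosets of a normal subgroup~$M$ of~$N$. If $y\in B$
and $yM\not\subseteq B$, then~(\ref{Loop}) shows that~$yM$ is central in $N/M$.

Suppose that $1\neq M\neq N$. If $S\leq M$, then $N/M$ is a non-trivial quotient
of~$P$, and we choose $y\in P$ which is not central modulo~$M$. Otherwise
$M\leq P$, and we choose $y\in K$. In both cases $y\in B$ and $yM\not\subseteq B$,
but~$yM$ is not central. This is a contradiction.
\end{proof}

If $Z(P)=1$ and $S=A_5$, the right multiplication group of this loop is
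$P\times P\times A_5\times A_5$, which determines~$P$ by the Krull--Schmidt
theorem. A list of all finite simple RCC loops would therefore include a list of
all finite perfect groups with trivial centre.

\end{document}
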